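\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Normalized solutions with arbitrary masses]{Normalized solutions with arbitrary masses for $k$ coupled cubic Schr\"odinger equations on $\R^3$: sharp coupling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $k\ge2$ we study positive solutions of
\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^k\beta_{ij}u_j^2u_i\quad\text{in $\R^3$},\qquad \int_{\R^3}u_i^2=a_i^2,\qquad i=1,\dots,k,
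\]
with attractive interactions. Let $U$ be the cubic soliton, and $\tau_0$ the largest number such that $-\Delta-\tau_0U^2\ge0$. We prove that a solution exists for all masses if $\sum_{j\ne i}\beta_{ij}/\beta_{jj}<\tau_0$ for every $i$, and that this constant is optimal for each $k$. Under a comparability assumption on the couplings, we also give a necessary and sufficient condition for the existence of ground states for all masses. If $\beta_{ij}=\beta$ for $i\neq j$, it reads $\beta>\tau_0\max_j\beta_{jj}$. The proofs rest on two sharp spectral inequalities, satisfied by every positive solution.
\end{abstract}

\maketitle

\section{Introduction}

Given $k\ge2$ and $a_1,\dots,a_k>0$, we look for $\lambda_1,\dots,\lambda_k\in\R$ and $\mf u=(u_1,\dots,u_k)\in H^1(\R^3,\R^k)$ such that
\begin{equation}\label{system}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^k\beta_{ij}u_j^2u_i\quad\text{in $\R^3$},\qquad i=1,\dots,k,
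\end{equation}
and
\begin{equation}\label{norm}
\int_{\R^3}u_i^2=a_i^2,\qquad i=1,\dots,k.
\end{equation}
Throughout the paper the matrix $B=(\beta_{ij})$ is symmetric, with $\beta_{ii}>0$ and $\beta_{ij}\ge0$. A solution is called \emph{positive} if all its components are positive.

System \eqref{system} describes the standing waves of a mixture of $k$ Bose--Einstein condensates, or of $k$ incoherent optical beams. The masses \eqref{norm} are preserved by the evolution, and so is the energy $J=\frac12K-\frac14P$, where
\[
K(\mf u):=\sum_{i=1}^k\int_{\R^3}|\nabla u_i|^2,\qquad P(\mf u):=\sum_{i,j=1}^k\beta_{ij}\int_{\R^3}u_i^2u_j^2 .
\]
The frequencies $\lambda_i$ are Lagrange multipliers; for the problem in which they are given, see for instance \cite{AC,Sirakov}. The energy is not bounded below under the constraint \eqref{norm}, but all solutions lie in the Pohozaev set
\[
\mathcal P:=\left\{\mf u\in H^1(\R^3,\R^k):\ \text{\eqref{norm} holds and }K(\mf u)=\tfrac34P(\mf u)\right\},
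\]
on which $J=K/6$. By a \emph{ground state} we mean a positive solution with $J(\mf u)=\inf_{\mathcal P}J$.

The study of \eqref{system}-\eqref{norm} was begun by Bartsch, Jeanjean and Soave \cite{BJS}, whose multipliers have the opposite sign to ours. For $k=2$, with $\mu_i=\beta_{ii}$ and $\beta=\beta_{12}$, their Theorems 1.1 and 1.2 give a positive solution for $0<\beta<\beta_1$ and a ground state for $\beta>\beta_2$. These thresholds depend on the masses, and degenerate when $a_1/a_2$ tends to $0$ or $\infty$. Sharp bounds are asked for in \cite[Remark 1.3]{BJS}. Bartsch, Zhong and Zou \cite{BZZ} introduced the constant
\begin{equation}\label{tau}
\tau_0:=\inf_{\zeta\in H^1(\R^3)\setminus\{0\}}\frac{\int_{\R^3}|\nabla\zeta|^2}{\int_{\R^3}U^2\zeta^2}\in(0,1),
\end{equation}
where $U$ is the positive radial $H^1$ solution of $-\Delta U+U=U^3$. By continuation in the parameter $\lambda_1/\lambda_2$, they found positive solutions for all masses when $\beta<\tau_0\min\{\mu_1,\mu_2\}$ or $\beta>\tau_0\max\{\mu_1,\mu_2\}$. Ground states in the latter range were obtained by Jeanjean, Zhang and Zhong \cite{JZZ}.

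Much less is known for $k\ge3$. For small couplings there is a perturbative statement, with a threshold which depends on the masses and is not estimated \cite[Proposition 1.7]{BJS}. For large couplings there is \cite[Theorem 1.5]{BJS}, whose hypothesis fails, for any given $B$, once one mass is much larger than the others. Three equations are also considered in \cite{LiuTian,three}. Mederski and Schino \cite{MS} allow any $k$, but some components of their minimizers may vanish. The obstacle is explained in \cite[Remarks 3.11 and 5.8]{BJS}. When a component is lost in a limit, what remains is a solution of a smaller system. For $k=2$ this is a rescaling of $U$, while for $k\ge3$ it is not explicit and not known to be unique.

In this paper we remove this obstacle. We extend both main theorems of \cite{BJS} to any number of components and to all masses, with optimal constants. The first result deals with weak coupling.

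\begin{theorem}\label{thm: weak}
Let $k\ge2$, and suppose that
\begin{equation}\label{weak}
\theta_i:=\sum_{j\ne i}\frac{\beta_{ij}}{\beta_{jj}}<\tau_0\qquad\text{for every $i$}.
\end{equation}
Then, for all $a_1,\dots,a_k>0$, problem \eqref{system}-\eqref{norm} has a positive radial solution, with $\lambda_i>0$ for every $i$.
\end{theorem}

The second result involves the conditions
\begin{equation}\label{strong}
\min_{i\ne j}\beta_{ij}\ge\tau_0\beta_{jj}\quad\text{and}\quad\max_{i\ne j}\beta_{ij}>\tau_0\beta_{jj}\qquad\text{for every $j$},
\end{equation}
where the minimum and the maximum are taken over $i$, and
\begin{equation}\label{comp}
\beta_{il}>\tau_0\beta_{jl}\qquad\text{for all pairwise distinct $i,j,l$}.
\end{equation}

\begin{theorem}\label{thm: strong}
Let $k\ge2$.
\begin{itemize}
\item[($i$)] If \eqref{system}-\eqref{norm} has a ground state for all masses, then \eqref{strong} holds.
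\item[($ii$)] If \eqref{strong} and \eqref{comp} hold, then \eqref{system}-\eqref{norm} has a radial ground state for all masses.
\end{itemize}
\end{theorem}

Condition \eqref{comp} follows from \eqref{strong} if all the off-diagonal entries of $B$ are equal, and also if $\beta_{ij}<\beta_{jj}$ for all $i\ne j$. In both cases \eqref{strong} is therefore necessary and sufficient.

The next theorem shows that, beyond our thresholds, there may be no positive solution at all.

\begin{theorem}\label{thm: non}
Let $k\ge2$.
\begin{itemize}
\item[($i$)] Fix any $\beta_{jj},\beta_{1j}>0$, $j=2,\dots,k$, such that $\theta_1>\tau_0$. Let $a_1=1$, and $a_j^2=\|U\|_2^2/\beta_{jj}$ for $j\ge2$. There exists $\eps>0$ such that \eqref{system}-\eqref{norm} has no positive solution if $\beta_{11}>1/\eps$ and $\beta_{jl}<\eps$ for $2\le j<l\le k$.
\item[($ii$)] Let $M_l:=\max_{1\le j\le k}\beta_{jl}$. Suppose that \eqref{strong} fails for $j=1$, and that
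\begin{equation}\label{row}
\beta_{11}>\tau_0M_1,\qquad\beta_{1l}\ge\tau_0M_l\quad\text{for $l\ge2$}.
\end{equation}
There exists $\delta=\delta(B)>0$ such that \eqref{system}-\eqref{norm} has no positive solution if $a_2^2+\dots+a_k^2<\delta a_1^2$.
\end{itemize}
\end{theorem}

With a single coupling parameter, the three theorems give the following.

\begin{corollary}\label{cor}
Let $\beta_{ii}=\mu_i$ with $\mu_1\ge\dots\ge\mu_k>0$, and $\beta_{ij}=\beta>0$ for $i\ne j$.
\begin{itemize}
\item[($i$)] If $\beta<\tau_0(\mu_2^{-1}+\dots+\mu_k^{-1})^{-1}$, there is a positive solution for all masses.
\item[($ii$)] If $\tau_0\mu_2\le\beta\le\tau_0\mu_1$, there are masses with no positive solution.
\item[($iii$)] There is a ground state for all masses if and only if $\beta>\tau_0\mu_1$.
\end{itemize}
\end{corollary}

One might hope that \eqref{strong} alone is sufficient for every matrix. This is false. In general, the existence of ground states for all masses is equivalent, up to the value of a universal constant, to a triangle inequality for the couplings.

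\begin{proposition}\label{prop: triangle}
Let $k\ge3$.
\begin{itemize}
\item[($i$)] If $\beta_{ij}+\beta_{il}\ge\frac32\beta_{jl}$ whenever $i\notin\{j,l\}$, the case $j=l$ included, then there is a ground state for all masses.
\item[($ii$)] If there is a ground state for all masses, then $\beta_{ij}+\beta_{il}\ge\tau_0\beta_{jl}$ whenever $i\notin\{j,l\}$.
\item[($iii$)] Theorem \ref{thm: strong}-($ii$) becomes false if $\tau_0$ is replaced in \eqref{comp} by any smaller number.
\end{itemize}
\end{proposition}

\begin{remark}
a) By Theorem \ref{thm: non}-($i$), a single row with $\theta_i>\tau_0$ can prevent existence, however the sum is distributed among its terms and however small the other $\theta_j$ are. By Corollary \ref{cor}, the optimal mass-independent value of $\beta_2$ is $\tau_0\max_j\mu_j$ for every $k$, for positive solutions as well as for ground states.

b) For $k=2$ the three cases of Corollary \ref{cor} cover every $\beta>0$, and the existence statements are those of \cite{BZZ,JZZ}. The existence range stated in \cite[Theorem 2.1]{BZZ} also contains the endpoint $\beta=\tau_0\min\{\mu_1,\mu_2\}$. Part ($ii$) of the corollary shows that this value has to be left out.

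c) For $k\ge3$ we do not determine all the matrices which admit a positive solution for all masses. For instance, in Corollary \ref{cor} this question remains open between the ranges ($i$) and ($ii$).
\end{remark}

Let us describe the main idea. For a potential $V\ge0$ we set
\begin{equation}\label{def b}
b(V):=\sup_{\zeta\in H^1(\R^3)\setminus\{0\}}\frac{\int_{\R^3}V\zeta^2}{\int_{\R^3}|\nabla\zeta|^2}.
\end{equation}
Thus $-\Delta-V$ has negative spectrum if and only if $b(V)>1$, and $b(U^2)=1/\tau_0$. Whether the $i$-th component can be lost is decided by the position of $b(\sum_{j\ne i}\beta_{ij}u_j^2)$ with respect to $1$. We show that, for this question, the scalar soliton is extremal among all solutions of all systems.

\begin{proposition}\label{prop: key}
Let $k\ge1$, and let $\mf u$ be a positive radial solution of \eqref{system}.
\begin{itemize}
\item[($i$)] $b(\beta_{jj}u_j^2)\le1/\tau_0$ for every $j$.
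\item[($ii$)] If $\gamma_l\ge\beta_{jl}$ for all $j,l$, then $b(\sum_l\gamma_lu_l^2)\ge1/\tau_0$. The inequality is strict if $\gamma_l>\beta_{jl}$ for some $j,l$.
\end{itemize}
\end{proposition}

Equality holds in both parts for $k=1$ and $\gamma_1=\beta_{11}$. The proof, in Section \ref{sec: key}, uses the generalized Pohozaev function of Shioji and Watanabe \cite{SW}; see also Kabeya and Tanaka \cite{KT}. That device was designed for uniqueness proofs, and was recently applied to two equations with equal frequencies in \cite{CLWY}. Here we use it to compare $U$ with the first eigenfunction of an auxiliary potential, which requires no information on the frequencies.

\section{Preliminaries}\label{sec: prel}

We first recall some facts about $U$, see \cite{Kwong,We83,We85}. It is the only positive $H^1$ solution of its equation up to translations. The operator $-\Delta+1-3U^2$ has trivial kernel in $H^1_{\rad}(\R^3)$. Finally, $\|\nabla U\|_2^2=\frac34\|U\|_4^4$ and
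\begin{equation}\label{GN}
\int_{\R^3}w^4\le\frac43\,\frac{\|w\|_2\|\nabla w\|_2^3}{\|U\|_2\|\nabla U\|_2}\qquad\text{for all }w\in H^1(\R^3),
\end{equation}
with equality only for $w=\alpha U(\sigma(\cdot-x_0))$.

Radial functions are regarded as functions of $r=|x|$, and integrals over intervals are taken with respect to $dr$. Let $\cW$ be the class of smooth, positive, radial potentials which are nonincreasing in $r$ and decay exponentially. The functional $b$ is monotone, subadditive and positively homogeneous. The Hardy, H\"older and Sobolev inequalities give
\begin{equation}\label{b upper}
b(V)\le4\sup|x|^2V,\qquad b(V)\le C\|V\|_{3/2},\qquad b(w^2)\le C\|w\|_2\|\nabla w\|_2.
\end{equation}
By density we may use test functions from $D^{1,2}(\R^3)$ in \eqref{def b}. The choice $\zeta(x)=\min\{1,r/|x|\}$ shows that
\begin{equation}\label{b lower}
r^2V(r)\le3b(V)\qquad\text{for all $V\in\cW$, $r>0$}.
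\end{equation}

Let $\Lambda(V):=\sup\{\int_{\R^3}(V\zeta^2-|\nabla\zeta|^2):\|\zeta\|_2=1\}\ge0$, so that $\Lambda(V)>0$ if and only if $b(V)>1$. Replacing $V$ with $\sigma^2V(\sigma\,\cdot)$ leaves $b$ unchanged and multiplies $\Lambda$ by $\sigma^2$. For $V\in\cW$ we denote by $y_V$ the solution, defined up to a positive factor, of
\[
y''=(\Lambda(V)-V)y\quad\text{in }(0,\infty),\qquad y(0)=0,\quad y'(0)>0.
\]
If $b(V)>1$, then $y_V/r$ is the first eigenfunction of $-\Delta-V$. In this case $y_V>0$, and $y_V'/y_V\to-\sqrt{\Lambda(V)}$ as $r\to\infty$. The other case is described by the following lemma.

\begin{lemma}\label{lem: zero}
If $V\in\cW$ and $b(V)\le1$, then $y_V$ is positive, concave and nondecreasing. If $b(V)=1$, then $y_V$ is bounded and $y_V'(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $y_V$ has a first zero $R>0$. The nonnegative form $\int_{\R^3}(|\nabla\zeta|^2-V\zeta^2)$ vanishes at the function $\zeta$ equal to $y_V/r$ for $r<R$ and to $0$ elsewhere. Hence $-\Delta\zeta=V\zeta$ in $\R^3$, against the strong maximum principle. So $y_V$ is positive, thus concave, thus nondecreasing.

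Let $b(V)=1$. Since $V\in L^{3/2}$, the supremum in \eqref{def b} is attained in $D^{1,2}$, and by rearrangement it is attained by a radial function. This is a multiple of $y_V/r$, and since it belongs to $L^6$ we have $y_V'(\infty)=0$. Then $y_V'(r)=\int_r^\infty Vy_V$ decays exponentially, and $y_V$ is bounded.
\end{proof}

For $V,Z\in\cW$ we have the Wronskian identity
\begin{equation}\label{wronskian}
(y_Z'y_V-y_Zy_V')'=y_Vy_Z\big(V-Z-\Lambda(V)+\Lambda(Z)\big).
\end{equation}
The Wronskian vanishes at $0$. It also vanishes at infinity if $b(V)>1$, or if $b(V)=b(Z)=1$.

\begin{lemma}\label{lem: order}
Let $V,Z\in\cW$, with $b(V)>1$ and $V-Z$ nonincreasing. Then $(y_Z/y_V)'\ge0$ in $(0,\infty)$. The inequality is strict if $V-Z$ is strictly decreasing.
\end{lemma}

\begin{proof}
The last factor in \eqref{wronskian} is nonincreasing, so the Wronskian is first nondecreasing and then nonincreasing. As it vanishes at both ends, it is nonnegative. If $V-Z$ is strictly decreasing, both monotonicities are strict.
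\end{proof}

\begin{lemma}\label{lem: decay}
Let $V\in\cW$ with $\kappa:=\sqrt{\Lambda(V)}>0$, and let $y=y_V$ attain its maximum $m$ at $r_0$.
\begin{itemize}
\item[($i$)] $y$ is nondecreasing in $[0,r_0]$, $e^{\kappa r}y$ is nondecreasing in $[0,\infty)$, and $m^2\le2\kappa\int_0^\infty y^2$.
\item[($ii$)] If $V\le A/r^2$, then $y'\le-\kappa y/\sqrt2$ for $r\ge\sqrt{2A}/\kappa$. In particular $r_0\le\sqrt{2A}/\kappa$, and
\[
\int_0^\infty y^p\le(\sqrt{2A}+\sqrt2)\,\frac{m^p}{\kappa}\qquad\text{for $p=1,2$}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
From $y''(r_0)\le0$ we get $V\ge\kappa^2$ in $[0,r_0]$, so that $y$ is concave and nondecreasing there. For $\nu>0$ the function $(y'+\nu y)e^{-\nu r}$ vanishes at infinity, and its derivative is $(\kappa^2-\nu^2-V)ye^{-\nu r}$. Taking $\nu=\kappa$ we find $y'+\kappa y\ge0$. Thus $y\ge me^{-\kappa(r-r_0)}$ for $r\ge r_0$, and ($i$) follows. Taking $\nu=\kappa/\sqrt2$ and $r\ge\sqrt{2A}/\kappa$ we find $y'+\nu y\le0$, which gives ($ii$).
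\end{proof}

We now turn to the system. From now on we write
\[
V_i:=\sum_{j=1}^k\beta_{ij}u_j^2.
\]

\begin{lemma}\label{lem: basic}
Let $k\ge1$ and let $\mf u$ be a positive solution of \eqref{system}-\eqref{norm}. Then $\lambda_i>0$ for every $i$, and
\begin{equation}\label{pohozaev}
K(\mf u)=\frac34P(\mf u)=3\sum_{i=1}^k\lambda_ia_i^2.
\end{equation}
Up to one translation for each irreducible block of $B$, all the $u_i$ are radial and strictly decreasing. In this case $u_i^2,V_i\in\cW$, $\lambda_i=\Lambda(V_i)$, $b(V_i)>1$ and $y_{V_i}=ru_i$.
\end{lemma}

\begin{proof}
By elliptic regularity $\mf u$ is smooth and tends to $0$ at infinity. A positive superharmonic function on $\R^3$ is bounded below by $c/|x|$ for $|x|\ge1$, so it is not in $L^2$. This excludes $\lambda_i\le0$, and exponential decay follows by comparison. Formula \eqref{pohozaev} combines the Pohozaev identity with $K+\sum_i\lambda_ia_i^2=P$.

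Each irreducible block is a cooperative, fully coupled system with positive $\lambda_i$. By the moving plane theorem of Busca and Sirakov \cite{BS}, the components of a positive decaying solution of such a system are radial and strictly decreasing about a common point. Finally, a positive eigenfunction of $-\Delta-V_i$ is the first one.
\end{proof}

These translations do not affect $\lambda_i$, $a_i$ or $K(\mf u)$. We shall therefore always take positive solutions to be radial.

\section{Proof of Proposition \ref{prop: key}}\label{sec: key}

Let $Y:=rU$ and $\chi:=y_{\tau_0U^2}$. Since $b(\tau_0U^2)=1$, the function $\chi$ is positive, nondecreasing and bounded. By Lemma \ref{lem: order},
\begin{equation}\label{chi over Y}
(\chi/Y)'>0\qquad\text{in }(0,\infty).
\end{equation}
For $W\in\cW$ with $b(W)>1$ we set
\[
h_W:=\frac{r^2W}{y_W^2}.
\]
In other words, the first eigenfunction $\varphi=y_W/r$ solves $-\Delta\varphi+\Lambda(W)\varphi=h_W\varphi^3$. If $h_W$ is monotone, this equation can be compared with that of $U$.

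\begin{lemma}\label{lem: ratio}
Let $W\in\cW$ with $\Lambda(W)=1$, and let $y=y_W$, $T:=y'Y-yY'$. If $h_W$ is nondecreasing, then $T\ge0$. If $h_W$ is nonincreasing, then $T\le0$.
\end{lemma}

\begin{proof}
By \eqref{wronskian},
\begin{equation}\label{T}
T'=-yY(W-U^2),\qquad T(0)=T(\infty)=0.
\end{equation}
Following \cite{SW}, we consider
\[
H:=r^{2/3}\Big(y'^2-y^2+\frac12Wy^2\Big)-\frac23r^{-1/3}yy'-\frac19r^{-4/3}y^2.
\]
Using $y''=(1-W)y$ and $W=h_Wy^2/r^2$, one computes
\[
H'=gy^2+\frac12r^{-4/3}h_W'y^4,\qquad g(r):=\frac4{27}r^{-7/3}(1-9r^2).
\]
Let $H_0$ be the same expression with $(Y,U^2)$ in place of $(y,W)$, so that $H_0'=gY^2$. Both $H$ and $H_0$ tend to $0$ as $r\to0$ and as $r\to\infty$. Since $g$ changes sign once, from positive to negative, $H_0>0$ in $(0,\infty)$.

Let $w:=y/Y$, so that $T=Y^2w'$, and let $X:=H-w^2H_0$. Then
\begin{equation}\label{X'}
X'=\frac12r^{-4/3}h_W'y^4-2ww'H_0,
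\end{equation}
and
\begin{equation}\label{X}
X=\frac12r^{2/3}y^2(W-U^2)=-\frac12r^{2/3}wT'\qquad\text{at every $r>0$ where $T=0$}.
\end{equation}
Moreover $X(0^+)=0$, because $w$ is bounded near $0$. Also $X(\infty)=0$, because $Y'/Y$ is bounded at infinity and hence $w^2H_0=O(r^{2/3}y^2)$.

Let $h_W'\ge0$, and suppose that the set $\{T<0\}$ has a connected component $(r_1,r_2)$, with $0\le r_1<r_2\le\infty$. If $r_1>0$, then $T(r_1)=0$ and $T'(r_1)\le0$. If $r_2<\infty$, then $T(r_2)=0$ and $T'(r_2)\ge0$. In view of \eqref{X} and of the limits of $X$, in all cases $X(r_1)\ge0\ge X(r_2)$. But $X'>0$ in $(r_1,r_2)$ by \eqref{X'}, a contradiction. If $h_W'\le0$, the same argument applies to a component of $\{T>0\}$, with all the inequalities reversed.
\end{proof}

The next step transfers this information from the energy $-1$ to the energy $0$.

\begin{lemma}\label{lem: comparison}
Let $W\in\cW$ with $b(W)>1$. If $h_W$ is nondecreasing, then $b(W)\ge1/\tau_0$. If $h_W$ is nonincreasing, then $b(W)\le1/\tau_0$. Both inequalities are strict unless $h_W$ is constant.
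\end{lemma}

\begin{proof}
By scaling we may assume that $\Lambda(W)=1$. Let $y$ and $T$ be as above, $\tau:=1/b(W)<1$, and $\xi:=y_{\tau W}$. Since $b(\tau W)=b(\tau_0U^2)=1$, integration of \eqref{wronskian} gives
\begin{equation}\label{two resonances}
\tau\int_0^\infty\xi\chi W=\tau_0\int_0^\infty\xi\chi U^2.
\end{equation}
By Lemma \ref{lem: order} and \eqref{chi over Y}, the function $\omega:=(\xi/y)(\chi/Y)$ satisfies $\omega'>0$. The product $\omega T=\xi\chi\,(y'/y-Y'/Y)$ vanishes at $0$. It vanishes at infinity too, since $\xi\chi$ is bounded and both logarithmic derivatives tend to $-1$. Therefore, by \eqref{T},
\[
\int_0^\infty\xi\chi(W-U^2)=-\int_0^\infty\omega T'=\int_0^\infty\omega'T.
\]
Together with \eqref{two resonances}, this yields
\[
\Big(1-\frac{\tau}{\tau_0}\Big)\int_0^\infty\xi\chi W=\int_0^\infty\omega'T,
\]
and the two inequalities follow from Lemma \ref{lem: ratio}. Equality forces $T\equiv0$. Then $W=U^2$, and $h_W$ is constant.
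\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop: key}]
($i$) Let $W=\beta_{jj}u_j^2$. Since $\tau_0<1$, we may suppose that $b(W)>1$. As $V_j-W$ is nonincreasing, $y_W/(ru_j)$ is nondecreasing by Lemma \ref{lem: order}. Hence $h_W=\beta_{jj}(ru_j/y_W)^2$ is nonincreasing, and Lemma \ref{lem: comparison} applies.

($ii$) Let $W=\sum_l\gamma_lu_l^2$. For every $j$, the function $W-V_j=\sum_l(\gamma_l-\beta_{jl})u_l^2$ is nonnegative and nonincreasing. So $b(W)>1$, and $ru_j/y_W$ is nondecreasing by Lemma \ref{lem: order}. It follows that
\begin{equation}\label{h up}
h_W=\sum_j\gamma_j\Big(\frac{ru_j}{y_W}\Big)^2\quad\text{is nondecreasing}.
\end{equation}
If $\gamma_l>\beta_{jl}$ for some $j,l$, then $W-V_j$ is strictly decreasing, and $h_W$ is strictly increasing. Again we conclude by Lemma \ref{lem: comparison}.
\end{proof}

\section{Proof of Theorem \ref{thm: weak}}

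We deform the couplings to zero while keeping the masses fixed, and use the Leray--Schauder degree. The a priori bounds come from Proposition \ref{prop: key}-($i$). In the next lemma $B$ is arbitrary, and $\theta_i$ is the sum defined in \eqref{weak}.

\begin{lemma}\label{lem: bounds}
There is a universal constant $C$ such that every positive solution of \eqref{system}-\eqref{norm} satisfies
\[
\frac\pi2\Big(1-\frac{\theta_i}{\tau_0}\Big)\le\beta_{ii}a_i^2\sqrt{\lambda_i}\le C\sqrt{1+\theta_i}\qquad\text{for every $i$}.
\]
\end{lemma}

\begin{proof}
We have $a_i^2=4\pi\int_0^\infty(ru_i)^2$, so Lemma \ref{lem: decay}-($i$) gives
\begin{equation}\label{sup by mass}
r^2u_i^2\le\frac{a_i^2\sqrt{\lambda_i}}{2\pi}.
\end{equation}
By \eqref{b upper} and Proposition \ref{prop: key}-($i$),
\[
1<b(V_i)\le\beta_{ii}b(u_i^2)+\sum_{j\ne i}\beta_{ij}b(u_j^2)\le\frac2\pi\beta_{ii}a_i^2\sqrt{\lambda_i}+\frac{\theta_i}{\tau_0},
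\]
which is the lower bound. Proposition \ref{prop: key}-($i$) and \eqref{b lower} also give $\beta_{ii}r^2u_i^2\le3/\tau_0$ and $r^2V_i\le3(1+\theta_i)/\tau_0$. The upper bound now follows from Lemma \ref{lem: decay}-($ii$) with $p=2$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: weak}]
On the space $E:=\R^k\times H^1_{\rad}(\R^3,\R^k)$ we define, for $t\in[0,1]$, the map $\Phi_t(\mf s,\mf u):=(\tilde{\mf s},\tilde{\mf u})$, where
\begin{align*}
\tilde s_i&:=s_i+\int_{\R^3}u_i^2-a_i^2,\\
\tilde u_i&:=(-\Delta+e^{s_i})^{-1}\Big(\beta_{ii}(u_i^+)^3+t\sum_{j\ne i}\beta_{ij}u_j^2u_i^+\Big).
\end{align*}
This homotopy is continuous and maps bounded sets to relatively compact sets. Indeed $\tilde{\mf s}$ lies in a finite dimensional space, and $H^1_{\rad}(\R^3)$ is compactly embedded in $L^4(\R^3)$.

By the maximum principle, the fixed points of $\Phi_t$ are the positive radial solutions of \eqref{system}-\eqref{norm}, with $\lambda_i=e^{s_i}$ and with the off-diagonal entries of $B$ multiplied by $t$. By \eqref{weak} and Lemma \ref{lem: bounds}, the numbers $\lambda_i$ stay in a compact subset of $(0,\infty)$ independent of $t$. By \eqref{pohozaev}, $\mf u$ is then bounded in $H^1$. Hence all the fixed points lie in one ball of $E$, and the degree of $\mathrm{Id}-\Phi_t$ on a larger ball does not depend on $t$.

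For $t=0$ the equations decouple. The only positive radial solution of $-\Delta w+\lambda w=\beta_{ii}w^3$ is $w_\lambda=\sqrt{\lambda/\beta_{ii}}\,U(\sqrt\lambda\,\cdot)$, and
\begin{equation}\label{scalar mass}
\|w_\lambda\|_2^2=\frac{\|U\|_2^2}{\beta_{ii}\sqrt\lambda}.
\end{equation}
So the $C^1$ map $\Phi_0$ has exactly one fixed point. At this point, the $i$-th component $(\sigma,\zeta)$ of an element of the kernel of $\mathrm{Id}-\Phi_0'$ satisfies
\[
\int_{\R^3}w_\lambda\zeta=0,\qquad(-\Delta+\lambda-3\beta_{ii}w_\lambda^2)\zeta=-\sigma\lambda w_\lambda.
\]
The nondegeneracy of $U$ gives $\zeta=\sigma\lambda\,\partial_\lambda w_\lambda$. Since \eqref{scalar mass} has nonzero derivative in $\lambda$, we get $\sigma=0$ and $\zeta=0$. The degree is therefore $\pm1$, and $\Phi_1$ has a fixed point.
\end{proof}

\section{Proof of Theorem \ref{thm: strong}}

As in \cite[Section 5]{BJS} we work with a Rayleigh quotient, and as in \cite{BM,MS,JZZ} we relax the mass constraints to inequalities. Let
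\begin{gather*}
D:=\{\mf v\in H^1(\R^3,\R^k)\setminus\{0\}:\ \|v_i\|_2\le a_i\text{ for all $i$}\},\\
\mathcal R(\mf v):=\frac{16K(\mf v)^3}{9P(\mf v)^2},\qquad d:=\inf_D\mathcal R.
\end{gather*}
By \eqref{GN} we have $d>0$. The dilations $\mf v\mapsto\sigma^{3/2}\mf v(\sigma\,\cdot)$ preserve the masses and $\mathcal R$. Each of their orbits meets the set $\{K=\frac34P\}$, on which $\mathcal R=K=6J$.

The next lemma is essentially known: see \cite[Theorem 1.2]{MS} for the minimizer, and \cite{JZZ} for the perturbation of a vanishing component. We include the short proof.

\begin{lemma}\label{lem: relaxed}
We have $\inf_{\mathcal P}J=d/6$. Moreover, there exist a radial $\mf u\in D$ with $K(\mf u)=\frac34P(\mf u)=d$, and a nonempty set $I\subset\{1,\dots,k\}$, such that:
\begin{itemize}
\item[($i$)] $(u_j)_{j\in I}$ is a positive solution of \eqref{system}-\eqref{norm} restricted to the indices in $I$;
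\item[($ii$)] $u_i\equiv0$ and $b(V_i)\le1$ for every $i\notin I$.
\end{itemize}
In particular, $\mf u$ is a ground state if $I=\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
Clearly $6\inf_{\mathcal P}J\ge d$. Let $\mf v\in D$ have compact support. Choose $\eta_n$ supported away from it, with $\|\eta_n\|_2=1$ and $\|\nabla\eta_n\|_2\to0$. Adding $(a_i^2-\|v_i\|_2^2)^{1/2}\eta_n$ to each $v_i$ restores \eqref{norm}, does not decrease $P$, and changes $K$ by $o(1)$. Thus $6\inf_{\mathcal P}J\le\mathcal R(\mf v)$, and the first claim follows by density.

Since $\beta_{ij}\ge0$, Schwarz symmetrization of the $|v_i|$ does not increase $\mathcal R$. So there is a nonnegative radial minimizing sequence with $K=1$. A subsequence converges weakly in $H^1$ and strongly in $L^4$, and its limit is a minimizer in $D$. After a dilation we obtain $\mf u$ with $K(\mf u)=\frac34P(\mf u)=d$. Let $I:=\{j:u_j\not\equiv0\}$.

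The functional $F:=\frac43d^{-1/2}K^{3/2}-P$ is nonnegative on $D$ and vanishes at $\mf u$, and $F'(\mf u)=4J'(\mf u)$. For $j\in I$, variations of $u_j$ with fixed $L^2$ norm give $-\Delta u_j+\lambda_ju_j=V_ju_j$ for some $\lambda_j$. Hence $u_j>0$, and $\lambda_j>0$ by Lemma \ref{lem: basic}. If $\|u_j\|_2<a_j$, free variations would give $\lambda_j=0$. This proves ($i$).

For $i\notin I$, we replace $u_i=0$ with $\eps\zeta$. The value of $F$ becomes
\[
2\eps^2\int_{\R^3}(|\nabla\zeta|^2-V_i\zeta^2)+O(\eps^4),
\]
and ($ii$) follows.
\end{proof}

The necessity of \eqref{strong} is a consequence of the following estimate.

\begin{lemma}\label{lem: small masses}
Suppose that \eqref{strong} fails for $j=1$. There exists $c=c(B)>0$ such that every positive solution of \eqref{system}-\eqref{norm} satisfies
\[
K(\mf u)\sum_{j\ge2}a_j^2\ge c.
\]
\end{lemma}

\begin{proof}
Let $\bar\beta$ be the largest entry of $B$. Suppose first that $\beta_{i1}<\tau_0\beta_{11}$ for some $i\ge2$. By Proposition \ref{prop: key}-($i$) and \eqref{b upper},
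\[
1<b(V_i)\le\frac{\beta_{i1}}{\tau_0\beta_{11}}+C\bar\beta\sum_{j\ge2}a_j\|\nabla u_j\|_2,
\]
and the Cauchy--Schwarz inequality gives the claim.

In the remaining case, $\beta_{i1}\le\tau_0\beta_{11}$ for all $i\ge2$. Choose $i\ge2$ with $\lambda_i=\max_{j\ge2}\lambda_j=:\kappa^2$, and set
\[
Z:=\tau_0\beta_{11}u_1^2,\qquad G:=\bar\beta\sum_{j\ge2}u_j^2,\qquad f:=ru_i\,y_Z.
\]
Then $V_i\le Z+G$, and $b(Z)\le1$ by Proposition \ref{prop: key}-($i$). Integrating \eqref{wronskian} with $V=V_i$, we obtain
\[
\kappa^2\int_0^\infty f\le\int_0^\infty Gf.
\]
The function $G$ is nonincreasing, while $e^{\kappa r}f$ is nondecreasing by Lemmas \ref{lem: zero} and \ref{lem: decay}. Chebyshev's integral inequality for the probability measure $\kappa e^{-\kappa r}dr$ gives
\[
\int_0^\infty Gf\le\Big(\kappa\int_0^\infty Ge^{-\kappa r}\Big)\int_0^\infty f.
\]
Hence $\kappa\le\int_0^\infty G$. For radial functions, Hardy's inequality reads $\int_0^\infty w^2\le\|\nabla w\|_2^2/\pi$. Therefore
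\begin{equation}\label{kappa}
\kappa\le\frac{\bar\beta}\pi\sum_{j\ge2}\|\nabla u_j\|_2^2.
\end{equation}
On the other hand, for $j\ge2$ the equation of $u_j$, \eqref{sup by mass} and Hardy's inequality yield
\[
\|\nabla u_j\|_2^2\le4\pi\int_0^\infty V_jr^2u_j^2\le2\kappa a_j^2\int_0^\infty V_j\le\frac{2\bar\beta}\pi\kappa a_j^2K(\mf u).
\]
Inserting this in \eqref{kappa} and dividing by $\kappa$, we get the claim with $c=\pi^2/(2\bar\beta^2)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: strong}]
($i$) Suppose that \eqref{strong} fails, say for $j=1$, and take $a_1=\|U\|_2$. A ground state satisfies $K(\mf u)=d\le\mathcal R(U,0,\dots,0)$, and this bound does not depend on $a_2,\dots,a_k$. By Lemma \ref{lem: small masses}, there is no ground state when these masses are small.

($ii$) Let $\mf u$ and $I$ be given by Lemma \ref{lem: relaxed}, and suppose that $I\ne\{1,\dots,k\}$. If $I=\{j\}$, then $\beta_{jj}u_j^2=\lambda_jU^2(\sqrt{\lambda_j}\,\cdot)$, and so $b(V_i)=\beta_{ij}/(\tau_0\beta_{jj})$. By \eqref{strong}, this is larger than $1$ for some $i\ne j$.

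If $I$ has at least two elements, take any $i\notin I$ and set $\gamma_l:=\beta_{il}/\tau_0$ for $l\in I$. Then $\gamma_l\ge\beta_{ll}$ by \eqref{strong}, and $\gamma_l>\beta_{jl}$ for distinct $j,l\in I$ by \eqref{comp}. Proposition \ref{prop: key}-($ii$), applied to $(u_j)_{j\in I}$, gives
\[
b(V_i)=\tau_0\,b\Big(\sum_{l\in I}\gamma_lu_l^2\Big)>1.
\]
In both cases we contradict Lemma \ref{lem: relaxed}-($ii$).
\end{proof}

\section{Proof of Theorem \ref{thm: non}}

\begin{proof}[Proof of Theorem \ref{thm: non}-($i$)]
Suppose that positive solutions exist along a sequence of matrices as in the statement, with $\eps\to0$. We omit the index of the sequence. The number $\theta_1$ is fixed, $\beta_{11}\to\infty$, and $\theta_j\to0$ for $j\ge2$. By Lemma \ref{lem: bounds}, $\lambda_1\to0$, and up to a subsequence $\lambda_j$ has a positive finite limit for $j\ge2$. By \eqref{pohozaev}, $\mf u$ is bounded in $H^1$, and we may assume that it converges in $L^4$.

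Let $j\ge2$ and $E_j:=V_j-\beta_{jj}u_j^2$. By Proposition \ref{prop: key}-($i$) we have $b(E_j)\le\theta_j/\tau_0\to0$. Since $|\int_{\R^3}E_ju_j\zeta|\le b(E_j)\|\nabla u_j\|_2\|\nabla\zeta\|_2$, it follows that $E_ju_j\to0$ in $H^{-1}$. Thus
\[
u_j=(-\Delta+\lambda_j)^{-1}(\beta_{jj}u_j^3+E_ju_j)
\]
converges in $H^1$ to a positive radial solution of the scalar equation, with mass $a_j^2$. By \eqref{scalar mass}, the limit is $U/\sqrt{\beta_{jj}}$. As $V_1\ge\sum_{j\ge2}\beta_{1j}u_j^2$, we deduce that $\liminf\lambda_1\ge\Lambda(\theta_1U^2)$. This number is positive because $\theta_1>\tau_0$, a contradiction.
\end{proof}

For part ($ii$) we need an upper bound on $K$ which holds for all positive solutions, and not only for ground states.

\begin{lemma}\label{lem: large mass}
Assume \eqref{row}. There exists $C=C(B)$ such that every positive solution of \eqref{system}-\eqref{norm} satisfies $\max_j\lambda_j\le C/a_1^4$.
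\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are positive constants depending only on $B$. Let $W:=\sum_lM_lu_l^2$, so that $\lambda_j\le\Lambda(W)$ for all $j$. The scaling $\mf u\mapsto\sigma\mf u(\sigma\,\cdot)$ preserves the form of \eqref{system} and the product $\Lambda(W)a_1^4$. So we may assume that $\Lambda(W)=1$, and we have to show that $a_1\le C$.

Let $y=y_W$ and $T=y'Y-yY'$. By \eqref{h up} and Lemma \ref{lem: ratio}, $T\ge0$. By Proposition \ref{prop: key}-($i$) and \eqref{b lower}, the potentials $V_1$, $W$ and $U^2$ are bounded by $A/r^2$, for some $A=A(B)$. Let $R:=\sqrt{2A}$. Lemma \ref{lem: decay}-($ii$) gives $(yY)'\le-yY$ in $[R,\infty)$, and hence, by \eqref{T},
\[
T(r)\le\int_r^\infty yYW\le\frac A{r^2}\,y(r)Y(r)\qquad\text{for $r\ge R$}.
\]
Let $z:=ru_1$. The function $\omega:=(z/y)(\chi/Y)$ is nondecreasing by Lemma \ref{lem: order}. So, for $r\ge R$,
\[
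\int_0^rz\chi(W-U^2)=-\omega(r)T(r)+\int_0^r\omega'T\ge-\frac A{r^2}\,z(r)\chi(r).
\]
By \eqref{row} we have $V_1\ge\tau_0W+\gamma u_1^2$, with $\gamma:=\beta_{11}-\tau_0M_1>0$. Integrating the identity $(z'\chi-z\chi')'=z\chi(\lambda_1-V_1+\tau_0U^2)$, we obtain
\begin{equation}\label{local}
z'\chi-z\chi'\le\frac A{r^2}\,z\chi+\int_0^rz\chi(\lambda_1-\gamma u_1^2)\qquad\text{for $r\ge R$}.
\end{equation}

Let $z$ attain its maximum $m$ at $r_0$. We claim that $z\ge cm$ in $[R,R+1]$. Since $\lambda_1\le1$, the function $e^rz$ is nondecreasing, so it is enough to show that $z(R)\ge cm$. For the same reason this is clear if $r_0\le R$. If $r_0>R$, we use that $z\chi$ is nondecreasing in $[0,r_0]$. Then \eqref{local} gives
\[
\Big(\log\frac z\chi\Big)'\le\frac A{r^2}+\lambda_1r\qquad\text{in }[R,r_0].
\]
Since $\lambda_1r_0^2\le2A$ by Lemma \ref{lem: decay}-($ii$), and $\chi$ is bounded, the claim follows by integration.

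Now we let $r\to\infty$ in \eqref{local}, and use the claim and Lemma \ref{lem: decay}-($ii$):
\[
cm^3\le\gamma\int_0^\infty\frac{z^3\chi}{r^2}\le\lambda_1\int_0^\infty z\chi\le Cm\sqrt{\lambda_1}.
\]
Thus $m^2\le C\sqrt{\lambda_1}$. By the same lemma, $a_1^2=4\pi\int_0^\infty z^2\le Cm^2/\sqrt{\lambda_1}\le C$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: non}]
Under the assumptions of ($ii$), let $\mf u$ be a positive solution and let $q:=a_1^{-2}\sum_{j\ge2}a_j^2$. By \eqref{pohozaev} and Lemma \ref{lem: large mass}, $K(\mf u)\le C(1+q)/a_1^2$. Lemma \ref{lem: small masses} then gives $c\le Cq(1+q)$, so that $q\ge\delta(B)>0$.
\end{proof}

\section{General coupling matrices}

In this last section we prove Proposition \ref{prop: triangle}. The necessary condition comes from masses which are concentrated on two strongly coupled components.

\begin{lemma}\label{lem: pair}
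Let $k\ge3$ and $\beta_{12}>\max\{\beta_{11},\beta_{22}\}$, and let $c_1,c_2>0$ be defined by
\[
\beta_{11}c_1+\beta_{12}c_2=1=\beta_{12}c_1+\beta_{22}c_2.
\]
If there is a ground state for all masses, then $\beta_{i1}c_1+\beta_{i2}c_2\ge\tau_0$ for every $i\ge3$.
\end{lemma}

\begin{proof}
Let $c:=c_1+c_2$. On the line $s+t=c$, the form $\beta_{11}s^2+2\beta_{12}st+\beta_{22}t^2$ is concave, and it has a critical point at $(c_1,c_2)$ with value $c$. By homogeneity,
\begin{equation}\label{form}
\beta_{11}s^2+2\beta_{12}st+\beta_{22}t^2\le\frac{(s+t)^2}c\qquad\text{for all }s,t\ge0.
\end{equation}
Let $\mf v:=(\sqrt{c_1}U,\sqrt{c_2}U,0,\dots,0)$. Let $\mf u_n$ be ground states with $a_j=\|v_j\|_2$ for $j=1,2$, and $a_j=1/n$ for $j\ge3$. Then $K(\mf u_n)\le\mathcal R(\mf v)=c\|\nabla U\|_2^2$, and $K(\mf u_n)$ is bounded away from $0$ by \eqref{GN}. Up to a subsequence, $K(\mf u_n)\to K_0>0$ and $\mf u_n\to\mf u=(u_1,u_2,0,\dots,0)$, weakly in $H^1$ and strongly in $L^3\cap L^4$.

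The function $w:=((u_1^2+u_2^2)/c)^{1/2}$ satisfies
\[
\|w\|_2\le\|U\|_2,\qquad c\|\nabla w\|_2^2\le K(\mf u)\le K_0\le c\|\nabla U\|_2^2.
\]
By \eqref{form} and \eqref{GN},
\[
\frac43K_0=P(\mf u)\le c\int_{\R^3}w^4\le\frac43K_0\,\frac{\|w\|_2\|\nabla w\|_2}{\|U\|_2\|\nabla U\|_2}\le\frac43K_0.
\]
So equality holds everywhere. In particular $w=U$, and $\|u_j\|_2=a_j$ for $j=1,2$. The equality $K(\mf u)=c\|\nabla w\|_2^2$ means that $\mf u/w$ is constant, and therefore $\mf u=\mf v$.

Thus the potentials $V_i$ of $\mf u_n$ converge in $L^{3/2}$ to $(\beta_{i1}c_1+\beta_{i2}c_2)U^2$. Since $b(V_i)>1$ for every $n$, the conclusion follows from \eqref{b upper}.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop: triangle}]
($i$) Let $\mf u$ and $I$ be given by Lemma \ref{lem: relaxed}, and suppose that there is $i\notin I$. The positive function $\zeta:=|\mf u|\in H^1(\R^3)$ satisfies
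\[
\int_{\R^3}|\nabla\zeta|^2\le K(\mf u)=\frac34P(\mf u)\le\sum_{j,l\in I}\frac{\beta_{ij}+\beta_{il}}2\int_{\R^3}u_j^2u_l^2=\int_{\R^3}V_i\zeta^2.
\]
Since $b(V_i)\le1$, it follows that $-\Delta\zeta=V_i\zeta\ge0$. As in Lemma \ref{lem: basic}, this contradicts $\zeta\in L^2(\R^3)$.

($ii$) If $\beta_{jl}\le\max\{\beta_{jj},\beta_{ll}\}$, the inequality follows from \eqref{strong}. Otherwise we may assume that $(j,l)=(1,2)$. Then it follows from Lemma \ref{lem: pair}, because $c_1,c_2<1/\beta_{12}$.

($iii$) Let $\beta_{jj}=1$ for all $j$ and $\beta_{12}=1+2\eps$, and let the remaining couplings be equal to $\tau_0(1+\eps/2)$. Then \eqref{strong} holds. For any given constant smaller than $\tau_0$, so does the corresponding version of \eqref{comp}, provided $\eps>0$ is small. However, $c_1=c_2=1/(2+2\eps)$, and
\[
\beta_{31}c_1+\beta_{32}c_2=\tau_0\,\frac{1+\eps/2}{1+\eps}<\tau_0.
\]
By Lemma \ref{lem: pair}, there are masses with no ground state.
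\end{proof}

\begin{remark}
In \cite[Remark 5.8]{BJS} the authors discuss the hypothesis that all the couplings $\beta_{ij}$, $i\ne j$, exceed some large number. For $k\ge3$ this does not give a ground state, even if the number is allowed to depend on the masses. Indeed, fix the masses and all the entries of $B$ except $\beta_{12}=\beta_{21}$, and let $\beta_{12}\to\infty$. Then $d\to0$. By \eqref{b upper}, a ground state would satisfy $1<b(V_3)\le C\sqrt d$ with $C$ independent of $\beta_{12}$, which is impossible for large $\beta_{12}$.
\end{remark}

\end{document}
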